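# The Expressive Power of Propositional Independence Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the expressive power of propositional independence logic, addressing a problem of Yang and Väänänen (2017). When the atoms take classical formulas as arguments, a team property is expressible if and only if it contains the empty team, contains the singleton subteams of its members, and, for each two-element team that it omits, the ways of completing that team to a member form a *two-colourable hypergraph*.

When the arguments are propositional letters, the logic is strictly weaker. We identify a closure property, *square heredity*, and show that over $n$ letters it is the only obstacle to excluding a team with at least $(2+o(1))\log n/\log\log n$ elements. This threshold is asymptotically optimal. With global disjunction added, square heredity characterizes both logics exactly.

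**Keywords:** team semantics, independence logic, expressive completeness, convexity, hypergraph colouring

## 1 Introduction

In *team semantics*, introduced by Hodges [6] and developed by Väänänen [12], a formula is evaluated in a set of valuations, called a *team*. A formula can therefore say how the values of different letters vary together. A *dependence atom* says that some values determine another. The *independence atom* $p\perp q$ of Grädel and Väänänen [3] says that every value of $p$ found in the team occurs together with every value of $q$ found in it.

The expressive power of a propositional team logic is usually described by *closure properties*. Dependence logic expresses exactly the downward-closed properties containing the empty team [14]. Inclusion logic, with classical formulas as arguments of its atoms, expresses exactly the union-closed properties containing the empty team [5, 13]. Anttila and Knudstorp [1] proved theorems of this kind for *convex* properties, and so settled the case of the nonemptiness atom, which Yang and Väänänen [15] had left open.

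The case of independence logic was also left open in [15]. This logic is not downward closed, union closed, or convex. Its first-order version expresses every existential second-order team property containing the empty team [2]. The propositional version has no such completeness, since a formula true in a team is true in each of its singleton subteams (cf. [4]). To our knowledge, no characterization has been given, whether the arguments of the atoms are letters, as in [15], or classical formulas, as in [11]. We call the former logic $\mathbf{PI}$ and the latter $\mathbf{EPI}$.

Our approach has a parallel in the method of [1]. There a convex property is written as the intersection of an up-set and a down-set, and the up-set is described by listing sets that a team must meet. A similar decomposition describes the teams that a formula is to *exclude*. An independence atom excludes convex sets of a simple shape: the teams that contain two given valuations (an up-set) and miss one of two given sets (a down-set). The problem is then to determine which other convex sets can be excluded with the help of the split disjunction. The answer depends on how many valuations generate the up-set.

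In the first part of the paper, we isolate a closure property of both logics, *square heredity*. We show that it characterizes their extensions with global disjunction.

In the second part, we give an exact characterization of $\mathbf{EPI}$. Teams with three or more elements can be excluded freely, while excluding a two-element team is a hypergraph colouring problem. It follows that deciding expressibility is NP-complete, and that closure conditions with a bounded number of premises cannot characterize the logic.

In the third part, we turn to $\mathbf{PI}$. We determine exactly when a team with at least $m(n)\sim 2\log n/\log\log n$ elements can be excluded, where $n$ is the number of letters. (Teams can have up to $2^n$ elements.) We also prove that further constraints appear just below this size. For $\mathbf{PI}$ without global disjunction, we do not obtain an exact criterion for teams whose size lies between $3$ and $m(n)-1$.

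The three parts occupy Sections 2, 3 and 4. Section 5 concludes with some open problems.

## 2 Square-Hereditary Properties

We define the logics, introduce the closure property, and prove expressive completeness in the presence of global disjunction.

### 2.1 Preliminaries: Logics and Languages

Fix a set $\mathsf X$ of $n\geq1$ propositional letters, and let $W=2^{\mathsf X}$ be the set of valuations. A *team* is a subset of $W$. *Classical formulas* are built from literals with $\wedge$ and $\vee$. We write $v(\alpha)$ for the usual truth value of a classical formula $\alpha$, and similarly $v(\bar\alpha)$ for tuples.

**Definition 2.1 (Syntax).** Formulas are given by
$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\bar\alpha\perp_{\bar\gamma}\bar\beta,$$
where $\bar\alpha,\bar\beta,\bar\gamma$ are finite tuples of *arguments*. In $\mathbf{PI}$, an argument is a letter. In $\mathbf{EPI}$, it is a classical formula. We omit $\bar\gamma$ when it is empty. For $\mathbf L\in\{\mathbf{PI},\mathbf{EPI}\}$, the logic $\mathbf L(\sqcup)$ also has the *global disjunction* $\sqcup$.

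**Definition 2.2 (Semantics).** For a team $t$:

- $t\vDash p$ iff $v(p)=1$ for all $v\in t$, and $t\vDash\neg p$ iff $v(p)=0$ for all $v\in t$;
- $t\vDash\varphi\wedge\psi$ iff $t\vDash\varphi$ and $t\vDash\psi$;
- $t\vDash\varphi\vee\psi$ iff $t=t_1\cup t_2$ for some $t_1\vDash\varphi$ and $t_2\vDash\psi$;
- $t\vDash\varphi\sqcup\psi$ iff $t\vDash\varphi$ or $t\vDash\psi$;
- $t\vDash\bar\alpha\perp_{\bar\gamma}\bar\beta$ iff for all $v,w\in t$ with $v(\bar\gamma)=w(\bar\gamma)$ there is a *witness* $x\in t$ with $x(\bar\gamma\bar\alpha)=v(\bar\gamma\bar\alpha)$ and $x(\bar\beta)=w(\bar\beta)$.

Every formula is true in the empty team. For each team $u$ there is a classical formula $\chi_u$ such that $s\vDash\chi_u$ iff $s\subseteq u$.

Two choices here do not affect expressive power. A conditional atom is a split disjunction of unconditional atoms, each restricted to one value of $\bar\gamma$. Auxiliary letters outside $\mathsf X$ do not help, since they can be eliminated on the teams in which they are constantly false.

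### 2.2 Preliminaries: Expressive Completeness

A *property* is a set of teams, and a formula $\varphi$ *expresses* the property $\|\varphi\|=\{t\mid t\vDash\varphi\}$. A logic is *expressively complete* for a class of properties if it expresses exactly the members of that class. The expressible properties are closed under intersection and under
$$\mathcal P\otimes\mathcal Q:=\{s_1\cup s_2\mid s_1\in\mathcal P,\ s_2\in\mathcal Q\}.$$

The dependence atom saying that $\bar p$ determines $q$ is equivalent to $q\perp_{\bar p}q$. The expressive completeness theorem for dependence logic therefore gives:

**Theorem 2.3 ([14]).** *Every downward-closed property containing the empty team is expressible in $\mathbf{PI}$.*

Say that a logic *excludes $t$ from $\mathcal P$* if it has a formula that is true in every member of $\mathcal P$ and false in $t$. There are finitely many teams, so taking conjunctions gives:

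**Fact 2.4.** *A property $\mathcal P$ containing the empty team is expressible in one of our logics iff that logic excludes every $t\notin\mathcal P$ from $\mathcal P$.*

### 2.3 Preliminaries: Closure Properties

The following notions are relative to $\mathbf L\in\{\mathbf{PI},\mathbf{EPI}\}$, which determines what counts as an argument.

**Definition 2.5 (Crossings and squares).** Two arguments $\alpha,\beta$ divide $W$ into four possibly empty *cells*, according to the values of $\alpha$ and $\beta$. If $v$ and $w$ differ on both $\alpha$ and $\beta$, the two cells containing neither $v$ nor $w$ are their *mixed cells* for $\alpha,\beta$.

A *crossing* of $v,w$ is a pair $(B,B')$ such that, for some such $\alpha,\beta$, the set $B$ lies in one mixed cell and $B'$ lies in the other. We call $(v,w;x,y)$ a *square* if $(\{x\},\{y\})$ is a crossing of $v,w$.

For $v\neq w$, the pair $(\emptyset,\emptyset)$ is always a crossing: take $\alpha=\beta=p$, where $v(p)\neq w(p)$.

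In $\mathbf{EPI}$, any two disjoint sets $B,B'\subseteq W\setminus\{v,w\}$ form a crossing of $v\neq w$: take $\alpha=\chi_{B'\cup\{w\}}$ and $\beta=\chi_{B\cup\{w\}}$. Thus any four distinct valuations form a square in $\mathbf{EPI}$.

The next fact is immediate from the semantics.

**Fact 2.6.** *Consider an atom $\bar\alpha\perp_{\bar\gamma}\bar\beta$ and valuations $v,w$ that agree on $\bar\gamma$.*

1. *If $v,w$ agree on $\bar\alpha$ or on $\bar\beta$, then one of them is a witness for $v,w$.*
2. *Suppose they differ on some $\alpha$ in $\bar\alpha$ and some $\beta$ in $\bar\beta$. In any team containing $v,w$ and satisfying the atom, the witnesses for $v,w$ and for $w,v$ lie in the two mixed cells for $\alpha,\beta$, one in each.*

**Definition 2.7 (Square heredity).** Write $t\sqsubseteq s$ if $t\subseteq s$ and, for every square $(v,w;x,y)$ with $v,w\in t$ and $x,y\in s$, we have $x,y\in t$. A property $\mathcal P$ is *square-hereditary* if $t\sqsubseteq s\in\mathcal P$ implies $t\in\mathcal P$.

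The relation $\sqsubseteq$ is reflexive and transitive. If $t\sqsubseteq s$ and $s'\subseteq s$, then $t\cap s'\sqsubseteq s'$. In $\mathbf{EPI}$, a subteam $t$ of $s$ satisfies $t\sqsubseteq s$ iff $|t|\leq1$, $|s|\leq3$, or $t=s$.

**Proposition 2.8.** *Formulas of $\mathbf L(\sqcup)$ express square-hereditary properties. In particular, if $v\in s$ and $s\vDash\varphi$, then $\{v\}\vDash\varphi$.*

*Proof.* We use induction on formulas. Let $t\sqsubseteq s$ and $s\vDash\varphi$. Literals, $\wedge$ and $\sqcup$ are immediate.

If $\varphi=\psi_1\vee\psi_2$, write $s=s_1\cup s_2$ with $s_i\vDash\psi_i$. Then $t\cap s_i\sqsubseteq s_i$, so $t\cap s_i\vDash\psi_i$, whence $t\vDash\varphi$.

If $\varphi$ is an atom, let $v,w\in t$ agree on $\bar\gamma$. By Fact 2.6, either one of them is a witness, or the witnesses $x,y\in s$ for $v,w$ and $w,v$ form a square $(v,w;x,y)$. In the second case $x\in t$, as required.

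Finally, $\{v\}\sqsubseteq s$ whenever $v\in s$. ∎

### 2.4 Expressive Completeness with Global Disjunction

For a crossing $(B,B')$ of $v,w$, define the *rule*
$$\rho(v,w,B,B'):=\{s\mid\text{if }v,w\in s,\text{ then }s\text{ meets both }B\text{ and }B'\}.$$
Its complement is the convex set described in the introduction.

**Lemma 2.9.** *For every crossing of $\mathbf L$, the corresponding rule is expressible in $\mathbf L$.*

*Proof.* Let $\alpha,\beta$ be arguments giving the crossing, and consider
$$\big(\chi_{\{v,w\}\cup B\cup B'}\wedge\alpha\perp\beta\big)\vee\chi_{W\setminus\{v,w\}}.$$
Suppose this holds in a team containing $v,w$. Both must go to the left disjunct. By Fact 2.6, the left subteam meets both mixed cells, and it can do so only in $B$ and $B'$.

Conversely, let $s$ belong to the rule, and send $s\setminus\{v,w\}$ to the right. If $s$ contains at most one of $v,w$, send $s\cap\{v,w\}$ to the left. Otherwise choose $x\in s\cap B$ and $y\in s\cap B'$, and send $\{v,w,x,y\}$ to the left. This team meets all four cells, so it satisfies $\alpha\perp\beta$. ∎

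**Theorem 2.10.** *For $\mathbf L\in\{\mathbf{PI},\mathbf{EPI}\}$, the logic $\mathbf L(\sqcup)$ is expressively complete for the square-hereditary properties containing the empty team.*

*Proof.* One direction is Proposition 2.8. For the other, $\{t\mid t\sqsubseteq s\}$ is the intersection of $\|\chi_s\|$ with the rules $\rho(v,w,\{x\},\{y\})$, where $(v,w;x,y)$ ranges over the squares in $s$. It is thus expressible in $\mathbf L$. A square-hereditary $\mathcal P$ is the union of these properties over $s\in\mathcal P$. ∎

## 3 Pair-Colourable Properties

We now remove the global disjunction and characterize $\mathbf{EPI}$.

### 3.1 Expressive Completeness for Pair-Colourable Properties

A family of sets is *two-colourable* (or has *Property B*) if there are two disjoint sets $B,B'$ such that every member of the family meets both. The empty family is two-colourable.

**Definition 3.1 (Pair-colourability).** The *link* of a two-element team $e$ in $\mathcal P$ is
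$$\mathrm{lk}_{\mathcal P}(e):=\{s\setminus e\mid e\subseteq s\in\mathcal P\}.$$
We call $\mathcal P$ *pair-colourable* if:

1. $\emptyset\in\mathcal P$;
2. $v\in s\in\mathcal P$ implies $\{v\}\in\mathcal P$;
3. $\mathrm{lk}_{\mathcal P}(e)$ is two-colourable for every two-element team $e\notin\mathcal P$.

The third condition arises because a formula that rejects a two-element team always does so on account of a single rule.

**Lemma 3.2.** *Let $\varphi$ be a formula of $\mathbf L\in\{\mathbf{PI},\mathbf{EPI}\}$, and let $v\neq w$ with $\{v,w\}\nvDash\varphi$. Then $\|\varphi\|\subseteq\rho(v,w,B,B')$ for some crossing $(B,B')$ of $\mathbf L$.*

*Proof.* We use induction on $\varphi$. If no team containing $v,w$ satisfies $\varphi$, take $(\emptyset,\emptyset)$. This covers literals, and in the remaining cases we may assume that some such team exists.

If $\varphi$ is an atom, then $v,w$ agree on $\bar\gamma$ and, by Fact 2.6(1), differ on some $\alpha$ in $\bar\alpha$ and some $\beta$ in $\bar\beta$. By Fact 2.6(2), the two mixed cells form a suitable crossing.

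If $\varphi$ is a conjunction, apply the induction hypothesis to a conjunct that is false in $\{v,w\}$.

Let $\varphi=\psi_1\vee\psi_2$. By our assumption and Proposition 2.8, each of $\{v\}$ and $\{w\}$ satisfies some disjunct. Say $\{v\}\vDash\psi_1$. Since $\{v,w\}\nvDash\varphi$, we get $\{w\}\nvDash\psi_2$. Hence $\{w\}\vDash\psi_1$, and for the same reason $\{v\}\nvDash\psi_2$. By Proposition 2.8 again, no team satisfying $\psi_2$ contains $v$ or $w$.

Since $\emptyset\vDash\psi_2$, we have $\{v,w\}\nvDash\psi_1$. Let $(B,B')$ be the crossing given by the induction hypothesis for $\psi_1$. If $v,w\in s=s_1\cup s_2$ with $s_i\vDash\psi_i$, then $v,w\in s_1$. So $s_1$, and hence $s$, meets both $B$ and $B'$. ∎

From three elements on, there is no constraint at all. The proof below uses a counting device from the characteristic formulas of dependence logic [14], also employed in [1].

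**Lemma 3.3.** *If $|t|\geq3$, then $\{s\mid s\neq t\}$ is expressible in $\mathbf{EPI}$.*

*Proof.* Let
$$\mathcal R:=\bigcap_{v,w\in t,\ v\neq w}\rho\big(v,w,\ t\setminus\{v,w\},\ W\setminus t\big),\qquad \mathcal D:=\{s\mid |s\cap t|\leq|t|-2\}.$$
These are expressible by Lemma 2.9 and Theorem 2.3. We claim that $\mathcal R\otimes\mathcal D=\{s\mid s\neq t\}$.

If $t=t_1\cup t_2$ with $t_2\in\mathcal D$, then $t_1$ contains two elements of $t$ and misses $W\setminus t$. So $t_1\notin\mathcal R$, and $t\notin\mathcal R\otimes\mathcal D$.

If $s\supsetneq t$, then $s\in\mathcal R$, since $|t|\geq3$ makes each set $t\setminus\{v,w\}$ nonempty. Also $\emptyset\in\mathcal D$.

If $s\not\supseteq t$, let $s_1$ consist of one element of $s\cap t$, or be empty if there is none. Then $s_1\in\mathcal R$ and $s\setminus s_1\in\mathcal D$. ∎

Combining the lemmas gives the characterization.

**Theorem 3.4.** *$\mathbf{EPI}$ is expressively complete for the pair-colourable properties.*

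*Proof.* An expressible property contains $\emptyset$, satisfies condition 2 by Proposition 2.8, and satisfies condition 3 by Lemma 3.2.

Conversely, let $\mathcal P$ be pair-colourable and let $t\notin\mathcal P$, so that $t\neq\emptyset$. By Fact 2.4, it suffices to exclude $t$ from $\mathcal P$.

- If $|t|=1$, no member of $\mathcal P$ meets $t$. Use $\chi_{W\setminus t}$.
- If $t=\{v,w\}$ with $v\neq w$, let $B,B'\subseteq W\setminus t$ two-colour the link of $t$. Use $\rho(v,w,B,B')$.
- If $|t|\geq3$, use Lemma 3.3. ∎

### 3.2 Consequences

Downward closure, union closure and convexity can each be stated by conditions of the form "if $s_1,\dots,s_k\in\mathcal P$, then $t\in\mathcal P$", with $k\leq2$. No fixed $k$ suffices for independence logic.

**Corollary 3.5.** *Let $k\geq1$ and $2^n\geq2k+3$. There is a property $\mathcal P$, expressible in $\mathbf{EPI}(\sqcup)$ but not in $\mathbf{EPI}$, such that any $k$ members of $\mathcal P$ lie in an $\mathbf{EPI}$-expressible subproperty of $\mathcal P$.*

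*Proof.* Choose a two-element team $e$ and distinct valuations $x_i\notin e$, for $i\in\mathbb Z/(2k+1)$. Let $\mathcal P$ consist of all teams not including $e$, together with the teams $e\cup\{x_i,x_{i+1}\}$.

The link of $e$ is an odd cycle, so $\mathcal P$ is not expressible in $\mathbf{EPI}$. Deleting any one team $e\cup\{x_i,x_{i+1}\}$ turns the link into a path and leaves a pair-colourable property. Any $k$ members of $\mathcal P$ lie in one of these subproperties, and $\mathcal P$ is their union. ∎

In particular, adding global disjunction strictly increases the expressive power of $\mathbf{EPI}$. This contrasts with dependence logic, where Theorem 2.3 and downward closure show that it adds nothing.

**Corollary 3.6.** *Given a property as a list of teams, it is NP-complete to decide whether it is expressible in $\mathbf{EPI}$.*

*Proof.* For membership in NP, check conditions 1 and 2, and guess a colouring for each omitted pair of valuations occurring in the list. All other pairs have empty links.

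For hardness, we reduce from hypergraph two-colourability, which is NP-complete [9]. Given a hypergraph $(V,H)$ with nonempty edges, identify $V$ with a set of valuations and choose a two-element team $e$ disjoint from $V$. List the teams $e\cup h$ for $h\in H$, and all subsets of $V\cup e$ of size at most two except $e$. The resulting property is pair-colourable iff $H$ is two-colourable. ∎

## 4 Atoms over Propositional Letters

Throughout this section, crossings, squares and $\sqsubseteq$ are those of $\mathbf{PI}$. We first observe that the arrangement of the valuations now matters.

**Example 4.1.** Let $n=2$ and write valuations as bit strings. The property "if $00,11\in s$, then $s=W$" is a rule of $\mathbf{PI}$. The property "if $00,01\in s$, then $s=W$" is a rule of $\mathbf{EPI}$. The latter is not expressible in $\mathbf{PI}$, because $00$ and $01$ differ on only one letter, so that $\{00,01\}\sqsubseteq W$.

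Thus $\mathbf{PI}$ is strictly weaker than $\mathbf{EPI}$. Moreover, its expressible properties are not closed under permutations of $W$, so no condition stated purely in terms of inclusions, unions and cardinalities of teams can characterize them.

### 4.1 Large Teams

Let $m(n)$ be the least $m\geq4$ such that
$$(m-3)!\ \geq\ 2n(n-1).$$
By Stirling's formula, $m(n)=(2+o(1))\log n/\log\log n$.

Fix a team $t$ with $m:=|t|\geq m(n)$. Call a property $\mathcal U$ *outer* if it is upward closed and membership of $s$ in $\mathcal U$ depends only on $s\setminus t$. For nonempty $u\subseteq t$ and outer $\mathcal U$, define the *clause*
$$[u\Rightarrow\mathcal U]:=\{s\mid u\not\subseteq s\text{ or }s\in\mathcal U\}.$$
The teams omitted by a clause again form a convex set: the up-set generated by $u$, intersected with the complement of $\mathcal U$. Each clause $[u\Rightarrow\emptyset]$ is expressible by Theorem 2.3.

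The first lemma shows that enlarging the premise of a clause by one valuation allows us to take a union of conclusions.

**Lemma 4.2.** *Let $u\subseteq t$ with $|u|\geq2$. For each $z\in u$, let $\mathcal U_z$ be an outer property such that $[u\setminus\{z\}\Rightarrow\mathcal U_z]$ is expressible in $\mathbf{PI}$. Then $[u\Rightarrow\bigcup_{z\in u}\mathcal U_z]$ is expressible in $\mathbf{PI}$.*

*Proof.* We show that the clause equals
$$\Big(\bigcap_{z\in u}[u\setminus\{z\}\Rightarrow\mathcal U_z]\Big)\otimes\{s\mid|s\cap u|\leq1\}.$$

$\supseteq$: Suppose $u\subseteq s=s_1\cup s_2$, with $s_1$ in the left factor and $s_2$ in the right. Then $s_1$ includes some $u\setminus\{z\}$. So $s_1\in\mathcal U_z$, and hence $s\in\mathcal U_z$.

$\subseteq$: If $u\not\subseteq s$, send one element of $s\cap u$, if there is one, to the right. The remainder has at most $|u|-2$ elements of $u$, so it satisfies all the clauses vacuously.

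If $u\subseteq s\in\mathcal U_z$, send $\{z\}$ to the right. The remainder $s\setminus\{z\}$ belongs to $\mathcal U_z$, because $\mathcal U_z$ is outer. It satisfies the other clauses vacuously, because their premises contain $z$. ∎

Next we obtain the clauses to be combined. Let $C$ be a cell for two distinct letters, and let $C'$ be the opposite cell, in which both values are reversed. Call $C$ *eligible* if $t$ meets each of the two remaining cells. There are at most $4\binom n2=2n(n-1)$ eligible cells. For each of them, put
$$\mathcal U_C:=\{s\mid s\text{ meets }C\setminus t,\text{ and }s\cup t\text{ meets }C'\}.$$
This property is outer, and $t\notin\mathcal U_C$.

**Lemma 4.3.** *For each eligible cell $C$, there is a three-element set $a_C\subseteq t$ such that $[u\Rightarrow\mathcal U_C]$ is expressible in $\mathbf{PI}$ whenever $a_C\subseteq u\subseteq t$ and $|u|=4$.*

*Proof.* Choose $v,w\in t$, one in each of the two remaining cells. Their mixed cells are $C$ and $C'$.

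Suppose first that $t$ misses $C'$. Then $[\{v,w\}\Rightarrow\mathcal U_C]$ is the rule $\rho(v,w,C\setminus t,C')$. Let $a_C$ be any three-element subset of $t$ containing $v,w$. Apply Lemma 4.2 twice, each time with all but one of the conclusions empty.

Otherwise choose $x\in t\cap C'$, and put $a_C:=\{v,w,x\}$. For $u=\{v,w,x,z\}$, let
$$\mathcal R:=\rho(v,w,C\setminus t,\{x\})\cap\{s\mid\{x,z\}\not\subseteq s\},$$
$$\mathcal D:=\{s\mid s\cap u\subseteq\{z\}\text{ or }s\cap u\subseteq\{v,w\}\}.$$
Both are expressible by Lemma 2.9 and Theorem 2.3. We show that $[u\Rightarrow\mathcal U_C]=\mathcal R\otimes\mathcal D$.

$\supseteq$: Suppose $u\subseteq s=s_1\cup s_2$, with $s_1\in\mathcal R$ and $s_2\in\mathcal D$. We cannot have $s_2\cap u\subseteq\{v,w\}$, since then $x,z\in s_1$. So $s_2\cap u\subseteq\{z\}$, and $v,w\in s_1$. Hence $s_1$ meets $C\setminus t$, and $s\in\mathcal U_C$.

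$\subseteq$: Let $s$ belong to the clause. If $s$ lacks $x$ or $z$, then $s\setminus\{v,w\}\in\mathcal R$ and $s\cap\{v,w\}\in\mathcal D$.

Otherwise split $s$ into $s\setminus\{z\}$ and $\{z\}\in\mathcal D$. If $s$ lacks $v$ or $w$, then $s\setminus\{z\}$ satisfies the rule vacuously. If not, then $u\subseteq s$, so $s\in\mathcal U_C$, and $s\setminus\{z\}$ contains both $x$ and an element of $C\setminus t$. Either way, $s\setminus\{z\}\in\mathcal R$. ∎

**Lemma 4.4.** *The clause $[t\Rightarrow\bigcup_C\mathcal U_C]$, with $C$ ranging over the eligible cells, is expressible in $\mathbf{PI}$.*

*Proof.* For each eligible $C$, there are $(m-3)!$ sequences of $m-4$ distinct elements of $t\setminus a_C$. This is at least the number of eligible cells. We can therefore choose such sequences $\sigma_C$ one at a time so that they are pairwise distinct.

For a sequence $\sigma$ of at most $m-4$ distinct elements of $t$, let $u_\sigma$ be $t$ with the entries of $\sigma$ removed, and let
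$$\mathcal U_\sigma:=\bigcup\{\mathcal U_C\mid\sigma\text{ is an initial segment of }\sigma_C\}.$$
We show by downward induction on the length of $\sigma$ that $[u_\sigma\Rightarrow\mathcal U_\sigma]$ is expressible.

If $\sigma$ has length $m-4$, then either $\mathcal U_\sigma=\emptyset$, or $\sigma=\sigma_C$ for exactly one $C$. In the second case $a_C\subseteq u_\sigma$ and $|u_\sigma|=4$, so Lemma 4.3 applies.

If $\sigma$ is shorter, then $\mathcal U_\sigma=\bigcup_{z\in u_\sigma}\mathcal U_{\sigma z}$, so Lemma 4.2 applies. The empty sequence gives the result. ∎

We can now describe exactly which large teams can be excluded.

**Theorem 4.5.** *Let $\mathcal P$ be a property containing the empty team.*

1. *If $|t|\geq m(n)$, then $\mathbf{PI}$ excludes $t$ from $\mathcal P$ iff there is no $s\in\mathcal P$ with $t\sqsubseteq s$.*
2. *If $\mathcal P$ is square-hereditary, then some formula of $\mathbf{PI}$ is true throughout $\mathcal P$ and agrees with $\mathcal P$ on all teams of size at least $m(n)$.*
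3. *Suppose that $\mathcal P$ contains every subteam of size less than $m(n)$ of each of its members. Then $\mathcal P$ is expressible in $\mathbf{PI}$ iff it is square-hereditary.*

*Proof.* (1) Necessity is Proposition 2.8. For sufficiency, the clause of Lemma 4.4 omits $t$, so it remains to show that it contains each $s\in\mathcal P$.

This is clear if $t\not\subseteq s$. Otherwise, since $t\not\sqsubseteq s$, there is a square $(v,w;x,y)$ in $s$ with $v,w\in t$ and, by symmetry, $y\notin t$. Let $C$ be the cell of $y$ for the two letters giving this square. Then $C$ is eligible, $y\in s\cap(C\setminus t)$, and $x\in s\cap C'$. Hence $s\in\mathcal U_C$.

(2) Take the conjunction of the formulas given by (1) for all $t\notin\mathcal P$ with $|t|\geq m(n)$.

(3) Necessity is again Proposition 2.8. For sufficiency, conjoin the formula from (2) with one expressing the downward closure of $\mathcal P$. By hypothesis, the second conjunct excludes the remaining teams. ∎

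One consequence is that even $\mathbf{PI}$ can treat almost all teams in an arbitrary way.

**Corollary 4.6.** *Of the $2^{2^{2^n}}$ properties over $n$ letters, $\mathbf{PI}$ expresses $2^{(1-o(1))2^{2^n}}$.*

*Proof.* Let $n\geq2$. Call a team *generic* if it has at least $m(n)$ elements and meets every cell for every two distinct letters. The number of non-generic teams is at most
$$2n(n-1)\,2^{\frac34\cdot2^n}+(2^n+1)^{m(n)}=o\big(2^{2^n}\big).$$
If $t$ is generic and $t\sqsubseteq s$, then each $y\in s$ completes a square whose other three elements lie in $t$, so $t=s$. Thus every property containing all non-generic teams is square-hereditary, and is expressible by Theorem 4.5(3). ∎

For comparison, there are only $2^{o(2^{2^n})}$ downward-closed properties [7], and hence only that many convex ones.

### 4.2 Small Teams

We show that the threshold $m(n)$ is asymptotically optimal. Identify a valuation with the set of letters it makes true.

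Let $2\leq m\leq n$. Divide $\mathsf X$ into $R=\{r_1,\dots,r_{m-2}\}$ and a set $M$ of $n-m+2$ further letters. Let $t$ be the $m$-element chain
$$t:=\big\{\{r_1,\dots,r_i\}\mid0\leq i\leq m-2\big\}\cup\{\mathsf X\}.$$
For each two-element set $\{p,q\}\subseteq M$, let
$$s_{pq}:=t\cup\big\{R\cup\{p\},\ R\cup\{q\}\big\}.$$
The square $(R,\mathsf X;R\cup\{p\},R\cup\{q\})$ shows that $t\not\sqsubseteq s_{pq}$.

The two added valuations are the only incomparable elements of $s_{pq}$. Consequently:

$(\ast)$ If $s_{pq}$ meets all four cells for the letters $p',q'$, then $\{p',q'\}=\{p,q\}$.

For a formula $\varphi$ of $\mathbf{PI}$ and $u\subseteq t$, let $N(\varphi,u)$ be the number of pairs $\{p,q\}\subseteq M$ such that $s\vDash\varphi$ for some team $s$ with $u\subseteq s\subseteq s_{pq}$.

**Lemma 4.7.** *If $u\subseteq t$ and $u\nvDash\varphi$, then $N(\varphi,u)\leq2^{|u|}\,|u|!$.*

*Proof.* We use induction on $\varphi$, for all $u$ simultaneously. For literals, $N(\varphi,u)=0$. For a conjunction, apply the induction hypothesis to a conjunct that is false in $u$.

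If $\varphi$ is an atom, some $v,w\in u$ agreeing on $\bar\gamma$ have no witness in $u$. By Fact 2.6, there are letters $p',q'$ such that every superteam of $u$ satisfying $\varphi$ meets all four cells for $p',q'$. By $(\ast)$, $N(\varphi,u)\leq1$.

Let $\varphi=\psi_1\vee\psi_2$ and $k=|u|$. Neither disjunct is true in $u$. Let $A_i$ be the set of minimal subteams of $u$ in which $\psi_i$ is false. Below we consider splittings $s=s_1\cup s_2$ with $u\subseteq s\subseteq s_{pq}$ and $s_i\vDash\psi_i$.

*Case 1: $u\in A_1$ or $u\in A_2$.* Say $u\in A_1$. For each $z\in u$ we have $u\setminus\{z\}\vDash\psi_1$, and hence $\{z\}\nvDash\psi_2$. By Proposition 2.8, $s_2$ misses $u$, so $u\subseteq s_1$. Therefore $N(\varphi,u)\leq N(\psi_1,u)$, and the induction hypothesis applies.

*Case 2: all members of $A_1\cup A_2$ have size at most $k-1$.* Since $u\nvDash\varphi$, we have $u\cap s_i\nvDash\psi_i$ for some $i$. Then $s_i$ includes a member of $A_i$. It follows that
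$$N(\varphi,u)\ \leq\ \sum_{i=1}^2\sum_{u'\in A_i}N(\psi_i,u')\ \leq\ 2^{k-1}\sum_{i=1}^2\sum_{u'\in A_i}|u'|!.$$
Each $A_i$ is an antichain of subsets of a $k$-element set. The LYM inequality [10] gives
$$\sum_{u'\in A_i}|u'|!\,(k-|u'|)!\leq k!.$$
Hence $N(\varphi,u)\leq2^k\,k!$. ∎

**Theorem 4.8.** *Suppose that $2\leq m\leq n$ and $\binom{n-m+2}{2}>2^m\,m!$. Then there are a square-hereditary property $\mathcal P\ni\emptyset$ and an $m$-element team $t\notin\mathcal P$ such that $\mathbf{PI}$ does not exclude $t$ from $\mathcal P$.*

*Proof.* With $t$ as above, let
$$\mathcal P:=\{s\mid s\sqsubseteq s_{pq}\text{ for some }\{p,q\}\subseteq M\}.$$
This is square-hereditary by the transitivity of $\sqsubseteq$, and it omits $t$. A formula $\varphi$ true throughout $\mathcal P$ has $N(\varphi,t)=\binom{n-m+2}{2}$. By Lemma 4.7, it must be true in $t$. ∎

The largest $m$ satisfying this hypothesis is $(2+o(1))\log n/\log\log n$, which matches $m(n)$.

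## 5 Conclusion

We have shown that propositional independence logic with classical formulas as arguments is expressively complete for the pair-colourable properties. With global disjunction added, both versions of the logic are expressively complete for their square-hereditary properties containing the empty team.

For the version with letters as arguments and no global disjunction, square heredity determines exactly which teams of size at least $m(n)$ can be excluded, and this threshold is asymptotically optimal. Proposition 2.8 and Lemmas 2.9 and 3.2 determine the same for teams of size at most two. We close with two problems.

*Problem 1: Intermediate sizes.* Is there a simple exact criterion for $\mathbf{PI}$ to exclude a team $t$ with $3\leq|t|<m(n)$? Lemmas 4.4 and 4.7 indicate that it must account for how many rules a team of a given size can combine.

*Problem 2: Modal independence logic.* Which bisimulation-invariant properties are expressible in modal independence logic [8], or in its version with modal formulas as arguments? Modalities can turn a singleton into a larger team, so the singleton clause of Proposition 2.8 fails there, and an analogue of Theorem 3.4 would need a different condition on small teams.
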